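# Overshoot and folding of the unstable manifold for a weak bump-on-tail instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unstable manifold of a collisionless plasma is followed beyond the range of its amplitude expansion, near the onset of the bump-on-tail instability. As the growth rate $\gamma$ vanishes, the field on the manifold approaches a single wave of amplitude $\gamma^2a(\gamma t)$, with $a$ independent of the equilibrium. We prove that $a$ is not monotone. The field therefore overshoots by an amount of order $\gamma^2$, and the manifold folds over the plane of the field amplitude. The limiting amplitude equation has an algebraic branch point that is reached in finite time. This establishes, in the field coordinate, the first fold of the spiral conjectured by Crawford.

---

A weakly unstable electrostatic wave grows until its potential wells can hold the resonant electrons. In simulations it then passes through a maximum and oscillates [1,2]. The accepted explanation is that the trapped electrons exchange momentum with the wave as they bounce. O'Neil calculated this effect for a wave whose amplitude hardly changes in a bounce period [3]. For a wave that grows out of the equilibrium, however, the bounce frequency is comparable to the growth rate and no small parameter remains.

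Crawford expanded the dynamics on the unstable manifold to all orders in the mode amplitude [4,5]. He found that the scaling $E\sim\gamma^2$ removes the divergences of the coefficients, and that the rescaled series depends on the equilibrium only through a phase $e^{i\xi}$. A smooth one-dimensional flow is monotone, so such a series cannot describe an overshoot. He conjectured that the manifold winds into a spiral, whose first turn appears as a square-root branch point of the amplitude equation.

Later formal analyses identified the limiting dynamics with a single-wave model [2,6–8], and the evidence for its oscillations is numerical. Nonlinear instability has been proved for Vlasov equilibria [9], and local unstable manifolds have been constructed for the Euler equations [10]. We know of no proof that the growing field ever turns around.

Here we give such a proof for $e^{i\xi}=1$ and for all nearby equilibria. It rests on the fact that only exponentially few particles have a long bounce period. Their momentum is consequently a signal whose spectrum is exponentially small near zero frequency. Signals with a true spectral gap must change sign, by theorems of Sturm–Hurwitz type [11]. We obtain a nonlinear counterpart by combining Pringsheim's positivity argument for power series with a rearrangement bound in the manner of Gardner [12].

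We scale the spatial period to $2\pi$ and write the Vlasov–Poisson system, with $E$ of zero mean, as
$$\partial_tF+v\,\partial_xF+E\,\partial_vF=0,\qquad \partial_xE=\int F\,dv-1. \tag{1}$$
An equilibrium $F_0(v)$ of unit density has the dielectric functions
$$\epsilon_k(z)=1-\frac1{k^2}\int\frac{F_0'(v)}{v-z}\,dv\qquad(\operatorname{Im}z>0,\ k\ge1). \tag{2}$$
All equilibria are taken in the Schwartz class, and closeness refers to its topology.

Fix a critical equilibrium $F_c$ with the following property: *the only zero of the $\epsilon_k$ in $\operatorname{Im}z\ge0$ is a real zero $v_c$ of $\epsilon_1$, and $\epsilon'\equiv\epsilon_1'(v_c)$ is real and nonzero.* In the notation of [4], $e^{i\xi}=\epsilon'^*/\epsilon'=1$.

This is the situation when a bump first appears on a tail. Suppose that $F_c'$ vanishes only at the maximum $v_m$ and at a stationary inflection point $v_c$, and that the period is such that $\epsilon_1(v_c)=0$. The integral $\int(v-v_m)F_c'\,|v-z|^{-2}dv$ is negative. At any other zero of an $\epsilon_k$ it would equal $k^2$, so there is no other zero. At $z=v_c$ it equals $1-(v_c-v_m)\epsilon'$, so $\epsilon'\neq0$.

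The limiting problem is the single-wave model
$$\partial_\tau w+y\,\partial_xw-a\sin x\,\partial_yw=a\sin x,\qquad \pi^2a'=\iint w\sin x\,dx\,dy, \tag{3}$$
where the integral is a principal value at $|y|=\infty$. Let $a(\tau)$ be the solution with $a\sim e^\tau$ and $w\to0$ as $\tau\to-\infty$, on its maximal interval of existence. We prove four statements.

**(i)** Let $T$ lie in that interval, and let $F_0\to F_c$ through unstable equilibria with root $v_p+i\gamma$. Then (1) has a solution that leaves $F_0$ along the unstable mode, and
$$\gamma^{-2}E(\tau/\gamma,\;x+v_p\tau/\gamma)\to-a(\tau)\sin x\quad\text{in }L^2((-\infty,T];H^3). \tag{4}$$
The unstable manifold is the set swept out by this solution and its translates in $x$.

**(ii)** The function $a$ is real analytic and **is not monotone**. Let $\tau_b$ be the first zero of $a'$, and put $a_b=a(\tau_b)$. For $\tau<\tau_b$ one has $a'=P(a)$, where $P$ is analytic on $[0,a_b)$ and, for some integer $n\ge2$,
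$$P(a)\sim C\,(a_b-a)^{1-1/n}\qquad(a\to a_b). \tag{5}$$
In particular, the power series of $P$ has a positive but finite radius of convergence.

**(iii)** There is a $c>0$ such that, for every unstable $F_0$ in a neighborhood of $F_c$, the first harmonic of the field on the unstable manifold satisfies
$$|E_1(t_2)|\le|E_1(t_1)|-c\gamma^2\quad\text{for some }t_1<t_2. \tag{6}$$
Hence the manifold is not a graph over the $E_1$ plane.

**(iv)** If $a(\tau)$ tends to a limit $a_\infty>0$ as $\tau\to\infty$, then the ratio of the final bounce frequency to the growth rate obeys
$$\sqrt{a_\infty}\ge\frac{256}{9\pi^2}=2.88\ldots \tag{7}$$
Thus Dewar's adiabatic estimate [13] is a lower bound.

The main result is (ii), and (iii) follows from it and (4). We first derive (3). We then assume that $a$ is monotone, obtain an integral identity for $a'$, determine the sign of its kernel, and reach a contradiction.

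To derive (3), pass to the frame $v_p=0$ and put $\tau=\gamma t$, $v=\gamma y$, $E=\gamma^2\mathcal E$ and $g(y)=\gamma^{-2}F_0(\gamma y)$. Let $Y=y+w$ be the velocity that the particle now at $(x,y)$ had at $\tau=-\infty$. Then $F=F_0(\gamma Y)$, and (1) becomes
$$(\partial_\tau+y\partial_x+\mathcal E\partial_y)w=-\mathcal E,\qquad \partial_x\mathcal E=\gamma\int g'(y)\,w\,dy+\gamma R(w), \tag{8}$$
where $R(w)=\int dy\,w^2\int_0^1(1-r)g''(y+rw)\,dr$.

Take Fourier coefficients in $x$ and the two-sided Laplace transform in $\tau$, denoted by a tilde, and eliminate the term linear in $w$. A solution of (8) is then obtained from
$$\mathcal E=-e^\tau\sin x+\mathcal T_\gamma(\mathcal Ew)+\mathcal S_\gamma R(w), \tag{9}$$
where for $k\ge1$
$$\widetilde{(\mathcal S_\gamma f)}_k=\frac{\gamma\,\tilde f_k}{ik\,\epsilon_k(i\gamma p/k)},\qquad 
\widetilde{(\mathcal T_\gamma f)}_k=\frac{\gamma}{ik\,\epsilon_k(i\gamma p/k)}\int\partial_y\!\left[\frac{g'(y)}{p+iky}\right]\tilde f_k\,dy .$$

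The hypothesis on $F_c$ gives $|\epsilon_1(z)|\ge c\min(|z-i\gamma|,1)$, and $|\epsilon_k|\ge c$ for $k\ge2$. So $\gamma/|\epsilon_k|\le C(|p|^{-1}+\gamma)$ when $\sigma=\operatorname{Re}p\ge3/2$. The imaginary part of $\epsilon_1(i\gamma)=0$ gives $g'(0)\to\epsilon'/\pi$. Hence $|g'|\le C\min(\langle y\rangle,1/\gamma)$, where $\langle y\rangle=1+|y|$. The higher derivatives of $g$ are bounded and tend to zero locally.

In the kernel of $\mathcal T_\gamma$ use $|g'(y)|\le|g'(y_p)|+C|y-y_p|$, with $y_p=-\operatorname{Im}p/k$, and apply the Schwarz inequality. Both operators are causal. In $L^2(e^{-2\sigma\tau}d\tau)$ they map $H^l_xL^2_y$ and $H^l_x$, respectively, into $H_x^{l+1/2}$, with
$$\|\mathcal T_\gamma\|+\|\mathcal S_\gamma\|\le C(\sigma^{-1/2}+\gamma). \tag{10}$$

Let $\|\mathcal E\|_{l,T}$ be the norm of $e^{-3\tau/4}\mathcal E$ in $L^2((-\infty,T];H^{l+1/2})$. Let $|w|_{l,T}$ be the norm of $e^{-3\tau/4}w$ in $(L^2\cap L^\infty)((-\infty,T];H^l)$. For integers $l\ge2$ and two fields $\mathcal E,\mathcal E_*$, the transport equation in (8) gives
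$$|w|_{l,T}\le C\|\mathcal E\|_{l,T},\qquad |w-w_*|_{l,T}\le C(1+|w_*|_{l+1,T})\,\|\mathcal E-\mathcal E_*\|_{l,T}. \tag{11}$$
The constant depends on upper bounds for $T$ and $\|\mathcal E\|_{l,T}$.

To see this, note that the free-streaming solution $w^0_k=-\int_0^\infty e^{-ikyt}\mathcal E_k(\tau-t)\,dt$ satisfies $|w^0|_{l+1,T}\le C\|\mathcal E\|_{l,T}$, by Plancherel's theorem in $y$. The remainder $w-w^0$ has source $-\mathcal E\partial_yw^0$ and obeys the usual $H^l$ energy estimate. In that estimate we weight $y$ derivatives by a small constant, so that the commutator with $y\partial_x$ contributes a growth rate below $1/2$. The difference $w-w_*$ has source $-(\mathcal E-\mathcal E_*)(1+\partial_yw_*)$ and is treated in the same way.

By (10) with $\sigma=3/2$ and (11), the nonlinear terms of (9) carry a factor $e^{3T/4}$. For $T$ sufficiently negative, uniformly in $\gamma$, (9) therefore preserves a ball for $l=3$ and is a contraction on it for $l=2$. On an interval of length $\eta$ we may take $\sigma=1/\eta$, which makes the bound (10) equal to $C(\eta^{1/2}+\gamma)$. This continues the solution in short steps.

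As $F_0\to F_c$, the term $R(w)$ tends to zero for fixed $w$. By dominated convergence $\mathcal T_\gamma$ tends strongly to an operator acting only on $k=\pm1$:
$$\widetilde{(\mathcal T_0f)}_1=-\frac1{\pi(p-1)}\int\partial_y(p+iy)^{-1}\,\tilde f_1\,dy .$$
The limiting equation is invariant under $(x,y,w)\to(-x,-y,-w)$, so by uniqueness its solution has the form $\mathcal E_*=-a\sin x$. Since the principal value of $\int w_1^0\,dy$ is $-\pi\mathcal E_1$, this equation is (3). It has a single harmonic, so its solution lies in all the spaces above and persists as long as $a$ is bounded.

While $\Delta(\tau)=\|\mathcal E-\mathcal E_*\|_{3,\tau}$ is at most $1$, the same estimates give
$$\Delta(\tau)\le o(1)+Ce^{3\tau/4}\left[\Delta(\tau-\eta)+(\eta^{1/2}+\gamma)\Delta(\tau)\right].$$
Thus $\Delta\to0$ for very negative $\tau$, and then up to $T$ after finitely many steps. This proves (i). Multiplying (3) by $w$ gives the momentum law
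$$\|w\|^2=\pi^2a^2. \tag{12}$$
From now on $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(dx\,dy)$.

For analyticity, allow $a$ to be complex, with $e^{-3\tau/4}a\in H^1(-\infty,T]$. Near a real solution, the backward characteristics $X''=-a\sin X$ satisfy $|\operatorname{Im}X(s)|\le(1+\tau-s)/8$ by Gronwall's inequality. So $w=\int^\tau a\sin X\,ds$ is holomorphic in $a$. One integration by parts gives $|w|\le Ce^{3\tau/4}/\langle y\rangle$. The operator $\mathcal T_0$ gains a time derivative, so the limiting equation (9) is holomorphic in this space. Its linearization is invertible by the stepwise estimate just used.

Now replace the source $e^\tau$ by $\zeta e^\tau$. By the implicit function theorem the solution is analytic in $\zeta$ near $\zeta=1$ and near $\zeta=0$. For $\zeta>0$ it equals $a(\tau+\ln\zeta)$. Thus $a$ is analytic in $\tau$, and is an analytic function of $e^\tau$ near $e^\tau=0$. The assertions about $P$ follow by inverting Taylor series, once we know that $a$ is not monotone.

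**Suppose, then, that $a'\ge0$ throughout the interval of existence.** The energy $h=y^2/2-a\cos x$ of a particle changes at the rate $-a'\cos x$, so
$$|Y^2/2-h|\le a. \tag{13}$$
Also $h-a$ never increases. A passing particle, one with $h>a$, has therefore always been passing, and its $Y$ has the sign of $y$. It follows that $|w|\le Ca/(\sqrt a+|y|)$, and (12) gives $a^2\le Ca^{3/2}$.

So $a$ is bounded, exists for all time, and increases to a limit. We rescale $\tau$ and $y$ to make this limit $1$. Then (12) reads $\frac12\|w\|^2=M_\infty a^2$ for some constant $M_\infty$. We consider only times at which $a\ge1/2$, and we write $d\mu=a'(s)\,ds$, a finite positive measure.

Let $\Phi_t=(X_t,y_t)$ be the pendulum flow with $a$ frozen, and let $T_h$ be its period. A bar denotes the time average over a pendulum orbit. Put
$$\Omega=\bar y,\qquad b=y-\Omega,\qquad u_t=y-y_t=b-b\circ\Phi_t .$$
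If the amplitude were frozen at time $s$, the value of $\frac12\|w\|^2$ a time $t$ later would be
$$M(s,t)=\tfrac12\|w(s)+u_t\|^2=N(s)-(Y-\Omega,\;b\circ\Phi_t),\qquad N=\tfrac12\|Y-\Omega\|^2+\tfrac12\|b\|^2 .$$
By Liouville's theorem, $\frac d{ds}M(s,\tau-s)=a'(s)\,Q(s,\tau-s)$, where $Q(s,t)=(w(s)+u_t,\;\partial_au_t)$. Set $D(s,t)=2M_\infty a(s)-Q(s,t)$. For any base time $s_*$ we obtain the exact identity
$$S(\tau)\equiv M(s_*,\tau-s_*)-M(s_*,0)=\int_{s_*}^\tau D(s,\tau-s)\,d\mu(s). \tag{14}$$

On each orbit, $b$ contains only the frequencies $2\pi n/T_h$ with $n\ne0$. Moreover $T_h\le C\ln(2+|h-a|^{-1})$, so $\|T_h^jb\|\le C^{j+1}j!$. The spectral theorem and the Schwarz inequality give
$$S(\tau)=\text{const}+\int e^{i\omega\tau}d\nu(\omega),\qquad\int|\omega|^{-j}\,d|\nu|\le C^{j+1}j!, \tag{15}$$
uniformly in $s_*$. In particular $\int e^{\kappa_0/|\omega|}d|\nu|\le C$ for some $\kappa_0\in(0,1)$.

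We need two properties of the kernel in (14). Put $\psi=-\partial_a\Omega$ and $Q_0(s)=(w,\psi)+\frac3{2a}\|b\|^2$. Then
$$|Q(s,t)|\le C(|t|^{1/2}+t^2),\qquad\int_0^\infty q(r)\,Q(s,\pm Lr)\,dr\to Q_0(s)\int_0^\infty q\,dr\quad(L\to\infty). \tag{16}$$
The limit is uniform in $s$ and over all $q$ with $|q|+|q'|+|q''|\le Ce^{-r/4}$.

To prove (16), scale to $a=1$ and consider first the layer $|h-1|\le\eta$ around the separatrix. We claim that
$$\iint_{|h-1|\le\eta}|\partial_aX_t|\,dx\,dy\le C+c_\eta|t|,\qquad c_\eta\to0\text{ as }\eta\to0. \tag{17}$$
Scaling gives $2\partial_aX_t=t\,y_t-y\,\partial_yX_t$, and the first term clearly obeys (17). For the second we may take $t,y>0$ and $|x|<\pi$, by symmetry. On the passing side, $X_t$ increases with $y$, with total variation at most $2\pi+t\,\Omega|_{h=1+\eta}$.

On the trapped side write $\sin(X_t/2)=\sqrt m\sin\phi$ with $m=(h+1)/2$. Then
$$\int_0^\phi\frac{d\phi'}{\sqrt{1-m\sin^2\phi'}}=t+t_0,\qquad t_0=\int_0^x\frac{dx'}{\sqrt{y^2+2\cos x'-2\cos x}},$$
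and $|\partial_yX_t|\le2|\partial_y\phi|+2\partial_y\arcsin\sqrt m$. The derivative $\partial_y\phi$ is a sum of two terms. One is bounded by $|\partial_yt_0|\le|t_0|/y$. The other has the sign of $-(t+t_0)$, which changes at most once as $y$ increases. Integration by parts therefore gives
$$\int y|\partial_y\phi|\,dy\le2\int|t_0|\,dy+C\sup|\phi| .$$
Since $|t_0|\le T_h/4$ and $|\phi|\le C+2\pi t/T_h$, this proves (17).

Now $|w|+|u_t|\le C/\langle y\rangle$, so we estimate $\partial_au_t$ in the space $\mathcal B=L^1(dx\,dy/\langle y\rangle)$. In the layer, use
$$\partial_au_t=\int_0^t(\sin X+\cos X\,\partial_aX)\,dt'=-\partial_t\partial_aX_t .$$
By (17), the first form has norm at most $C(|t|+t^2)$ there. The second form, integrated by parts against $q$, shows that the layer contributes at most $C(c_\eta+1/L)$ to $\int q\,\partial_au_{\pm Lr}\,dr$. The contribution of $\psi$ from the layer is also small, because $\psi=\frac12(y^2\partial_h\Omega-\Omega)$ is locally integrable.

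Outside the layer, periodicity bounds the first derivatives of $\Phi_t$ by $C_\eta(1+|t|)$. Hence $|\partial_au_t|\le C_\eta(1+|t|)/\langle y\rangle$, and also $|\partial_au_t|\le C|t|$ for $|t|\le1$. This proves the first part of (16). In the same region $b=\mathcal L^2\chi$, where $\mathcal L$ is the derivative along the flow, and $\chi$, $\mathcal L\chi$ and their first derivatives are $O(\langle y\rangle^{-2})$. Two integrations by parts give $\partial_a\int q\;b\circ\Phi_{\pm Lr}\,dr=O(1/L)$ in $\mathcal B$. Altogether, $\int q\,\partial_au_{\pm Lr}\,dr\to\psi\int q\,dr$ in $\mathcal B$.

Finally, scaling gives $(u_t,\partial_au_t)=\frac14(3+t\partial_t)\|u_t\|^2$. The period is strictly monotone on each side of the separatrix, so phase mixing gives $\|u_t\|^2\to2\|b\|^2$. One integration by parts completes the proof of (16).

Averaging $M(s,t)$ over a long but fixed range of $t$, and using (14) and (16), shows that $N(s)\to M_\infty$ as $s\to\infty$. The sign of the averaged kernel $D$ is thus decided by comparing $Q$ with $2N$. We make this comparison at a fixed time, again scaled to $a=1$.

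By symmetry it suffices to describe the passing orbits with $y>0$. Let $m=2/(h+1)$ be their elliptic parameter, $\mathsf K(m)$ and $\mathsf E(m)$ the complete elliptic integrals, and $I=\frac1{2\pi}\oint y\,dx$ the action. Then
$$I=\frac{4\mathsf E}{\pi\sqrt m},\qquad\Omega=\frac{dh}{dI}=\frac\pi{\sqrt m\,\mathsf K},\qquad\Omega_I\equiv\frac{d\Omega}{dI}=\frac{I\Omega^3}{4(h^2-1)},\qquad\overline{y^2}=I\Omega .$$
The separatrix is at $I_s=4/\pi$. Define
$$\Gamma_0=-\overline{\cos x}=h-\tfrac12I\Omega,\qquad\psi_0=\bar\psi=-\partial_I\Gamma_0=\tfrac12(I\Omega_I-\Omega),\qquad d=2(I-\Omega).$$
Averaging $\mathcal L(y\sin x)$ shows that the variance of $\cos x$ on an orbit is $V=\frac13+\frac23h\Gamma_0-\Gamma_0^2$.

Differentiation gives $\partial_h\ln\Omega_I=-3V/[I\Omega(h^2-1)]$, so $\Omega_I$ decreases to $1$. It follows that $\psi_0$ and $d$ are positive and decreasing. Their integrals from $I$ to $\infty$ are $\Gamma_0$ and $2h-I^2$, respectively. Positivity of $\psi_0$ is equivalent to $2h\Gamma_0<1+\Gamma_0^2$. Therefore
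$$V\le\min\left(\tfrac23,\ \tfrac13+\tfrac19h^2\right). \tag{18}$$

Extend $I$ as an odd function of $y$ that vanishes on trapped orbits, and put $Z=Y-I$. Then $|Z|\le C/\langle y\rangle$. The sets $\{h\le H\}$ and $\{|Y|\le I(H)\}$ have equal area, and they differ only where $|Y|-I(H)=O(1/I)$. For any even $\mathcal C$ with $|\mathcal C'(Y)|\le C\langle Y\rangle$, conservation of area thus gives
$$\iint_{h\le H}\mathcal C(Y)\,dx\,dy=4\pi\int_0^{I(H)}\mathcal C(I)\,dI+o(1)\qquad(H\to\infty). \tag{19}$$
The same formula holds with $y$ in place of $Y$. Taking $\mathcal C=Y^2$ shows that $N=\lim\iint_{h\le H}(y^2-Y\Omega)$. The integral of $y^2$ over the trapped region is $128/9$, so
$$N=\frac{128}9-4\pi\int_{I_s}^\infty\Omega\,\bar Z\,dI, \tag{20}$$
as an improper integral.

Equation (20) also yields (iv). Let $\mathcal C$ be the convex function equal to $h(I)-1$ for $|I|\ge I_s$ and to $0$ otherwise. Then $\Omega Z\le\mathcal C(Y)-\mathcal C(I)$, and (19) gives $N\ge\frac{128}9a^{3/2}$ once the scale is restored. This uses only $w=O(1/|y|)$ at a fixed time, so it does not require monotonicity. If $a\to a_\infty>0$, then (11), applied on finite intervals, gives $M(s,t)-M(s+t,0)\to0$ for bounded $t$. Averaging in $t$ gives $N\to\pi^2a_\infty^2/2$ in the original units, and (7) follows.

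We return to the monotone case and compute the exponential averages of $Q$. Conservation of area and of the pendulum energy give
$$\partial_a\iint f(h)\;\varphi\circ\Phi_t=\iint f'(h)\,(\cos X_{-t}-\cos x)\,\varphi, \tag{21}$$
where $h$ is held at $a=1$. With $\varphi=y$ this says that $\overline{\partial_au_t}=-\partial_I\Gamma$, where
$$\Gamma(I,t)=-\frac1{2\pi}\oint\cos X_{-t}\,dx=-\frac{\overline{y_t\cos x}}\Omega=\sum_{n\ge1}c_n(1-\cos n\Omega t),\qquad c_n=\frac{4n\Omega^2}{\sinh2n\beta}. \tag{22}$$
Here $\beta=\pi\mathsf K(1-m)/\mathsf K(m)$, and we have used the Fourier series of $\operatorname{dn}$ and $\operatorname{dn}^2$. With $\varphi=y^2/2$, (21) gives $\iint_{h\le H}y_t\,\partial_ay_t=2\pi I\Gamma+O(1/I)\to0$. Hence, for $\lambda>0$,
$$\int_0^\infty\lambda e^{-\lambda t}Q(s,\pm t)\,dt=4\pi\int_{I_s}^\infty\bar Y\psi_\lambda\,dI+(Y-\bar Y,\varphi_\lambda^\pm), \tag{23}$$
where
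$$\psi_\lambda=-\partial_I\Gamma_\lambda,\qquad\Gamma_\lambda=\sum_{n\ge1}\frac{c_n\,n^2\Omega^2}{\lambda^2+n^2\Omega^2}\le\Gamma_0,\qquad\varphi_\lambda^\pm=\int_0^\infty\lambda e^{-\lambda t}\partial_au_{\pm t}\,dt .$$

The addition theorem for $\operatorname{dn}$ gives, with $\varrho=\operatorname{dn}(t/\sqrt m)$,
$$\frac{y_t+y_{-t}}{2y}=\frac\varrho{1-(1-\varrho^2)\sin^2(x/2)}. \tag{24}$$
The right side is a Poisson kernel in $x$, so $\Gamma=(1-\varrho)/(1+\varrho)$. On the separatrix this is $\tanh^2(t/2)\le1-e^{-t}$. Thus $\Gamma_\lambda(I_s)\le1/(1+\lambda)$, and $\Gamma_\lambda(I_s)\to1$ as $\lambda\to0$. Integration by parts gives
$$4\pi\int_{I_s}^\infty I\psi_\lambda\,dI\le4\pi I_s+4\pi\int_{I_s}^\infty\Gamma_0\,dI=16+\iint_{h<1}\cos x=\frac{64}3, \tag{25}$$
with equality in the limit $\lambda\to0$. Apply (16) and (23) with $Y$ replaced by $I$. Since $Q_0$ is affine in $Y$, we obtain
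$$Q_0=\tfrac{64}3+(Z,\psi). \tag{26}$$

Let $I_1$ be the action at $m=0.99$, and let a subscript $1$ on $h$, $\Omega$ or $d$ denote the value there. We will use the following numbers, obtained from the formulas above and the tabulated elliptic integrals [14].

| $m$ | $\mathsf K$ | $\mathsf E$ | $I$ | $\Omega$ | $\Omega_I$ | $\psi_0$ | $d$ | $\Gamma_0$ | $2h-I^2$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.99 | 3.69564 | 1.01599 | 1.3001 | 0.8544 | 4.967 | 2.801 | 0.892 | 0.4648 | 0.3501 |
| 0.97 | 3.15587 | 1.03995 | 1.3444 | 1.0108 | 2.721 | 1.324 | 0.667 | 0.3824 | 0.3162 |
| 0.90 | 2.57809 | 1.10477 | 1.4827 | 1.2845 | 1.591 | 0.537 | 0.396 | 0.2699 | 0.2460 |
| 0.80 | 2.25721 | 1.17849 | 1.6776 | 1.5561 | 1.264 | 0.282 | 0.243 | 0.1947 | 0.1856 |
| 0.50 | 1.85407 | 1.35064 | 2.4320 | 2.3963 | 1.046 | 0.074 | 0.071 | 0.0861 | 0.0853 |

On an interval where $\alpha_-\le f\le\alpha_+$ one has $f^2\le(\alpha_-+\alpha_+)f-\alpha_-\alpha_+$. Apply this to $f=\psi_0-d$ between consecutive rows, taking $\alpha_\pm$ from the monotonicity of $\psi_0$ and $d$. Beyond the last row use $f^2\le\psi_0^2+d^2$. This gives
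$$\int_{I_1}^\infty(\psi_0-d)^2\,dI<0.085+0.051+0.010+0.028+0.013=0.187. \tag{27}$$
Next, $\psi-\psi_0=(\Omega_I/\Omega)(\cos x+\Gamma_0)$. Bound $\Omega_I$ on each interval by its value at the left end. By (18), $V\le\frac12$ on the first two intervals and $V\le\frac23$ on the others. Hence
$$\int_{I_1}^\infty\overline{(\psi-\psi_0)^2}\,dI=\int_{\Omega_1}^\infty\Omega_IV\,\frac{d\Omega}{\Omega^2}<0.451+0.288+0.145+0.191+0.292<1.37. \tag{28}$$

The rearrangement bound is the following. *Let $\Psi$ be a function on the upper passing region such that*
$$\Psi\ge-\tfrac12\Omega,\qquad\int_{I_s}^{I_1}\bar\Psi\,dI\le1-\Gamma_0(I_1),\qquad\int_{I_1}^\infty\overline{(\Psi-d)^2}\,dI\le0.645. \tag{29}$$
*Then*
$$\frac{64}3+4\pi\int_{I_s}^\infty\overline{Z\Psi}\,dI\le2N-0.07. \tag{30}$$

To prove it, take $\mathcal C(Y)=(Y^2-I_s^2)_+$ in (19) and discard the nonnegative contribution of the trapped region. This shows that $\int\overline{Z(\Psi+2\Omega)}\,dI$ is at most the integral of
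$$Z(\Psi+2\Omega)+\mathcal C(I)-\mathcal C(Y).$$
Since $\mathcal C(Y)-\mathcal C(I)\ge2IZ+Z^2$, this expression is at most $\frac14(\Psi-d)^2$. We use that bound for $I\ge I_1$.

For $I\le I_1$ we use (13), which gives $Z\le\sqrt{2h+2}-I\le2-I_s$. We also have $\frac32\Omega Z\le\mathcal C(Y)$, because $\Omega\le I$. So the expression is at most $(2-I_s)(\Psi+\frac12\Omega)+\mathcal C(I)$. Its integral over $[I_s,I_1]$ is at most
$$(2-I_s)\left[1-\Gamma_0(I_1)+\tfrac12(h_1-1)\right]+(I_1-I_s)(I_1^2-I_s^2)<0.399 .$$
By (20), the margin in (30) is at least $\frac{64}9-4\pi(0.399+0.645/4)$, which exceeds $0.07$.

We check next that every $\psi_\lambda$ satisfies (29). Let $A$ and $U$ be the averages of $\frac12(\cos X_t+\cos X_{-t})$ and $\frac12(y_t+y_{-t})$ against $\lambda e^{-\lambda t}dt$, regarded as functions of $(x,h)$. They solve
$$(\lambda^2-\mathcal L^2)A=\lambda^2\cos x,\qquad(\lambda^2-\mathcal L^2)U=\lambda^2y,\qquad\mathcal L^2=2(h+\cos x)\partial_x^2-\sin x\,\partial_x .$$
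Differentiating gives $(\lambda^2-\mathcal L^2)\partial_hA=2\partial_x^2A$. Since $\mathcal L^2$ is symmetric for the measure $dx/y$,
$$-\partial_h\Gamma_\lambda=\frac1{2\pi}\oint\partial_hA\,dx=-\frac1{\pi\lambda^2}\oint\partial_x(U/y)\,\partial_xA\,dx .$$
On $(0,\pi)$ the function $U/y$ increases, by (24). The function $A$ decreases there, by the maximum principle applied to $\mathcal LA$, which vanishes at $0$ and $\pi$. Both functions are even, so $\psi_\lambda\ge0$.

For $I\ge I_1$ we have $I<2\Omega$, and so $d\ln c_n/d\beta=I/\Omega-2n\coth2n\beta<0$. Every term of $\Gamma_0-\Gamma_\lambda=\sum c_n\lambda^2/(\lambda^2+n^2\Omega^2)$ then decreases with $I$, which gives $\psi_\lambda\le\psi_0$. Hence $(\psi_\lambda-d)^2\le(\psi_0-d)^2+d^2$. The third condition in (29) follows from (27) and $\int d^2\,dI\le d_1(2h_1-I_1^2)<0.32$. The second condition follows from
$$(\Gamma_0-\Gamma_\lambda)(I_1)\le\frac{\lambda^2\,\Gamma_0(I_1)}{\lambda^2+\Omega_1^2}\le\frac\lambda{1+\lambda}\le1-\Gamma_\lambda(I_s).$$
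By (25) and (30), the first term on the right of (23) is thus at most $2N-0.07$, for every $\lambda>0$.

The last term of (23) need not tend to zero, because a slowly converging wave could keep producing plasma echoes. We show that it is rarely large. Call a time $s$ *bad* if
$$D_0(s)\equiv2M_\infty a(s)-Q_0(s)\le0.02 .$$
Given $L_0$, call $s$ an *echo* if the last term of (23) exceeds $0.01$ in modulus for one of the two signs and some $\lambda\in[1/L_0,L_0]$. Define
$$D_n(s;L)=\int_0^n(1-r/n)^{n-1}D(s,\pm Lr)\,dr .$$
By (16) and the bound just proved, we can fix $L_0$, and then $n_0\ge\max(L_0,4)$, with the following effect. For large $s$, for $n\ge n_0$ and for either sign, $|D_n|\le C$ and
$$D_n(s;L)\ge0.01\quad\text{if}\quad\begin{cases}L\le1/L_0,&\text{or}\\ 1/L_0\le L\le L_0\text{ and }s\text{ is not an echo},&\text{or}\\ L\ge L_0\text{ and }s\text{ is not bad.}\end{cases} \tag{31}$$
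The middle case uses $(1-r/n)^{n-1}\to e^{-r}$.

Call $J=[s_-,s_+]$ a *window* if $s_-$ is sufficiently large and $\int_J(1+s-s_-)[a(s_+)-a(s)]\,ds$ is sufficiently small. *The echoes in a window are covered by a bounded number of unit intervals, and its bad times lie within a bounded distance of at most two points.* Both bounds are independent of the window.

To prove this, freeze $\Phi$ at $a(s_+)$. For $\varphi\in\mathcal B$ and $s\in J$,
$$(Z(s),\varphi)=(Z(s_+),\varphi\circ\Phi_{s-s_+})+o(1), \tag{32}$$
as $s_-\to\infty$ and the integral above tends to zero. For smooth $\varphi$ with compact support off the separatrix, this is Duhamel's formula together with $|\nabla(\varphi\circ\Phi_t)|\le C(1+|t|)$. It extends to $\mathcal B$ by density. The dependence of $\psi$ and $\varphi^\pm_\lambda$ on $a$ is by dilation, so it also contributes $o(1)$.

Now $(Y-\bar Y,\varphi)=(Z,\varphi-\bar\varphi)$, and the $\varphi_\lambda^\pm$ in question form a compact subset of $\mathcal B$. At an echo, therefore, $|(Z(s_+),\varphi\circ\Phi_{s-s_+})|\ge c$ for one of finitely many $\varphi\in L^2$ with $\bar\varphi=0$. By phase mixing, widely separated translates $\varphi\circ\Phi_t$ are almost orthogonal. If there are $j$ such times, all far apart, then $cj\le C\sqrt j$. This proves the claim for echoes.

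Suppose that $J$ contains three bad times $s_i$ that are far apart, and put $\Psi=\frac13\sum\psi\circ\Phi_{s_i-s_+}$. The first two conditions in (29) hold because $\psi\ge-\Omega/2$ and $\bar\psi=\psi_0$. By phase mixing, (27) and (28), the third integral has a limit below $0.187+1.37/3<0.645$ as the separations grow. Then (26), (30) and (32) show that the mean of the three $D_0(s_i)$ is at least $0.07-o(1)$. This is impossible for bad times, and the claim follows.

We can now use (14). Fix an even cutoff $\theta$ with $0\le\theta\le1$, equal to $1$ on $[-1,1]$, supported in $[-2,2]$, and with $|\theta^{(j)}|\le C^{j+1}j!^2$. Take $s_*=s_0-2L$ and integrate (14) against $-\partial_\tau\theta((\tau-s_0)/L)$. By (15), the left side is at most $C(Cj^3/L)^j$ for every $j$. Choose $j\approx L^{1/4}$, and apply (16) to the right side. As $L\to\infty$ this gives
$$\left|\int\theta\!\left(\frac{s-s_0}L\right)D_0(s)\,d\mu\right|\le o(1)\,\mu[s_0-2L,s_0+2L]+Ce^{-L^{1/4}}. \tag{33}$$

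Consider a window that, after a shift of the origin, contains $[0,4W]$ with $W$ large. Assume that it has no bad time in $[R_0,4W]$, where $R_0$ is fixed. Assume also that $\mu\le2\delta$ on each of its unit intervals. We will bound $\mu[1,2]$ in terms of $\nu$.

Let $T\le W$ be large and take $L=\sqrt T$. Within $[T/2,3T]$, (33) bounds the mass of an interval of length $2L$ by half the larger mass of its two translates by $\pm L$, plus $Ce^{-T^{1/8}}$. Iterating about $\sqrt T/4$ times gives
$$\mu[T,2T]\le Ce^{-T^{1/10}}\qquad(T\le W). \tag{34}$$

Put $n_1=\lfloor W^{1/12}\rfloor$ and $\Lambda=\ln n_1$. For $n_0\le n\le n_1$, take $s_*=2W$ and integrate (14) over $\tau>0$ against $-\partial_\tau[\tau^n\theta(\tau/W)]$. On the left, integrate by parts $j\approx W^{1/4}$ times and use (15). The boundary term at $0$ is the number $S_n$ defined below, and the remainder is at most $(2W)^{n+1}(Cj^3/W)^j$. On the right, (16) and (34) bound the contribution of $s\in[W,2W]$ by $C(2W)^{n+3}e^{-W^{1/10}}$. Therefore
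$$S_n\equiv-n!\int(i/\omega)^n\,d\nu\;\ge\;\int_0^Ws^nD_n(s;s/n)\,d\mu-e^{-W^{1/11}}. \tag{35}$$

The generating function of these moments is
$$B(\kappa)=\sum_{n\ge n_0}\frac{S_n\kappa^n}{n!^2}=-\int\Big[e^{i\kappa/\omega}-\sum_{n<n_0}\frac{(i\kappa/\omega)^n}{n!}\Big]\,d\nu(\omega). \tag{36}$$
The series converges for small $\kappa$. The integral continues it to the whole strip $|\operatorname{Im}\kappa|<\kappa_0$, where $|B|\le C\langle\kappa\rangle^{n_0}$. Positive moments, on the other hand, force growth like $e^{\sqrt\kappa}$, as we now show.

Let $\hat D_n(s)$ equal $D_n(s;s/n)$ for $s\le\Lambda^2$, and $\min(D_n(s;s/n),0)$ for $s>\Lambda^2$. Define
$$B_*(\kappa)=\sum_{n=n_0}^{n_1}\frac{\kappa^n}{n!^2}\Big[\int_0^Ws^n\hat D_n\,d\mu-e^{-W^{1/11}}\Big].$$
For $s>\Lambda^2$, (31) shows that $\hat D_n$ vanishes unless $s$ is an echo and $n\ge s/L_0$. For such $s$ and $|\kappa|\le\Lambda$,
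$$\sum_{n\ge s/L_0}\frac{|\kappa s|^n}{n!^2}\le\sum_{n\ge\Lambda^2/L_0}\left(\frac{e^2L_0\Lambda}n\right)^n\le1 .$$
So the range $s>\Lambda^2$ contributes $O(\delta)$ to $B_*$, and $|B_*|\le Ce^{2\Lambda^{3/2}}$ for $|\kappa|\le\Lambda$.

By (35), the Taylor coefficients of $B-B_*$ are nonnegative up to order $n_1$. The substitution $\kappa=\kappa_0\operatorname{artanh}\zeta$ preserves this property, because $\operatorname{artanh}$ has nonnegative coefficients. It maps the disk $|\zeta|\le1-1/n_1$ into the part of the strip with $|\kappa|\le\Lambda$. For $0\le\zeta\le1-2n_1^{-1/2}$, Cauchy's estimate bounds the terms beyond order $n_1$ by $Ce^{2\Lambda^{3/2}}\sqrt{n_1}\,e^{-\sqrt{n_1}}$. Hence
$$B(\kappa)\ge B_*(\kappa)-e^{-n_1^{1/3}}\qquad(0\le\kappa\le\kappa_0\Lambda/5).$$

The echoes occupy boundedly many unit intervals. So we can choose $\kappa\in[\sqrt\Lambda,\kappa_0\Lambda/5]$ such that no echo lies in $[\kappa/(4L_0^2),\,4L_0^2\kappa]$. For $1\le s\le\Lambda^2$, the sum $\sum_n(\kappa s)^n/n!^2$ exceeds $e^{\sqrt\kappa}$. All but a vanishing fraction of it comes from $\frac12\le n/\sqrt{\kappa s}\le2$, and these $n$ lie between $n_0$ and $n_1$.

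For each such $n$, one of the cases of (31) applies. If $s<\kappa/(4L_0^2)$, then $s/n\le1/L_0$. Otherwise $s$ is not bad, and if it is an echo then $s/n\ge L_0$. For $s\le1$ every term is nonnegative, by the first case. We conclude that
$$e^{\sqrt\kappa}\,\mu[1,2]\le C\left(|B(\kappa)|+\delta+e^{-n_1^{1/3}}\right)\quad\text{for some }\kappa\in[\sqrt\Lambda,\Lambda]. \tag{37}$$

It remains to choose the window. Put $f(s)=\mu[s,s+1]$. There are two cases.

*Suppose that $f(s)\le s^{-4}$ for all large $s$.* Then every sufficiently late interval is a window, so the bad times are bounded above. Since $a$ is analytic and not constant, we can fix a late origin beyond them with $\mu[1,2]>0$. Let $W\to\infty$ in (37), with $\delta=1$. The left side grows like $e^{\sqrt\kappa}$ and the right side at most like $\kappa^{n_0}$. This is a contradiction.

*Suppose instead that $f(s)>s^{-4}$ for arbitrarily large $s$.* Starting from such an $s$, move to any point within distance $5\sqrt s$ at which $f$ is at least twice as large, and repeat. Since $f\le1$, this stops after $O(\ln s)$ moves, at a point $s_0$. Put $\delta=f(s_0)$ and $W=\delta^{-1/8}\le\sqrt s$. Then $f\le2\delta$ on $J=[s_0-5W,s_0+5W]$. As $s\to\infty$ we have $\delta\to0$ and $\delta W^3\to0$, so $J$ is a window.

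Some dyadic $L\in[W^{1/4},W^{1/2}]$ satisfies $\mu[s_0-2L,s_0+2L]\le8\mu[s_0-L,s_0+L]$. Otherwise the mass at the largest scale would be at least $c\delta W^{3/4}$, whereas it is at most $C\delta W^{1/2}$. For this $L$, (33) shows that the bad times within $2L$ of $s_0$ carry mass at least $c\delta$. So some unit interval that contains one of them has mass at least $c'\delta$.

There are at most two groups of bad times. On one side of this unit interval, $J$ therefore contains none beyond a bounded distance. The relations (14)–(16) and (31) hold in both directions of time, so we may assume that this is the right side. Shift the unit interval to $[1,2]$. Then (37) applies, with $\mu[1,2]\ge c'\delta$ and $\ln(1/\delta)=96\Lambda+o(1)$.

We now bound $B$ in proportion to $\delta$. For $|\tau|\le W$, use (14) and (16), together with $f\le2\delta$ for $s\le\Lambda^{11}$ and (34) for larger $s$. For $|\tau|>W$, use $|S|\le C=C\delta W^8$. In both cases
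$$|S(\tau)|\le C\delta\Lambda^C\langle\tau\rangle^8 .$$
Split the bracket in (36) with the cutoff $\theta(\Lambda^2\omega)$. By (15), the part near $\omega=0$ contributes $O(e^{-\kappa_0\Lambda^2/4})=O(\delta)$. The other part vanishes near $\omega=0$ and has $H^9$ norm at most $C\Lambda^C$. It is thus the Fourier transform of a function $q$ with $\int q\,d\tau=0$ and $\int\langle\tau\rangle^8|q|\,d\tau\le C\Lambda^C$, and its integral against $\nu$ equals $\int qS\,d\tau$.

Hence $|B(\kappa)|\le C\delta\Lambda^C$, and (37) becomes $e^{\Lambda^{1/4}}\le C\Lambda^C$. This fails as $\Lambda\to\infty$. Both cases are impossible, so $a'$ takes negative values. This completes the proof of (ii) and (iii).

The result confirms the obstruction anticipated in [4]. The expansion of $P$ converges near the equilibrium, but its continuation along the real axis meets a branch point at the first zero of the growth rate. The wave arrives there in finite time and does not remain there. The neighborhood in (iii) is open, so the overshoot also occurs at nearby thresholds with $\xi\neq0$.

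Several parts of the conjecture remain open. The square root corresponds to $n=2$ in (5), that is, to $a''(\tau_b)\ne0$, and we have not excluded a higher order. Our coordinate is the field amplitude $|E_1|$, and the argument does not locate a fold in the adjoint-mode amplitude $\rho$ of [4]. Only the first turn is obtained, because (13) uses the monotonicity of the entire past. Finally, when $\xi$ is far from zero, as for the symmetric two-stream instability, the rearrangement bound (30) would need a replacement.
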